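\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\M}[1]{\mathsf{#1}}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lspan}{span}

\begin{document}

\title[An energy proof of the Riesz basis property]%
{An Energy Proof of the Riesz Basis Property for
Indefinite Sturm-Liouville Problems with an
Eigenparameter Dependent Boundary Condition}
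\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Binding and \'Curgus found conditions ensuring that the root vectors
of a regular indefinite Sturm-Liouville problem, with the
eigenparameter in one boundary condition, provide a Riesz basis.
We derive their three theorems together, by differentiating one
nonnegative integral along an exponentially damped sum of
eigenfunctions. The argument needs no theory of critical points, and
it shows that their sign restrictions on the boundary data can be
omitted.
\end{abstract}

\maketitle

\section{Introduction} \label{sint}

Let $1/p$, $q$ and $r$ be real integrable functions on $[-1,1]$, with
$p(x)>0$ and $x\,r(x)>0$ almost everywhere. This note concerns the
equation
\begin{equation} \label{sl}
 -(pf')'+qf=\lambda\,rf \quad\text{on}\quad [-1,1]
\end{equation}
under the self-adjoint boundary conditions
\begin{equation} \label{bc}
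 \M{L}\V{b}(f)=0, \qquad \M{M}\V{b}(f)=\lambda\,\M{N}\V{b}(f).
\end{equation}
Here $\M{L},\M{M},\M{N}$ are rows of length four and
\[
 \V{b}(f)=\begin{bmatrix} f(-1)&f(1)&(pf')(-1)&(pf')(1)\end{bmatrix}^T.
\]
The problem is represented by an operator $A$ in a Krein space
$L_{2,r}\oplus\nC_\Delta$, the real number $\Delta\ne0$ being computed
from $\M{M}$ and $\M{N}$. We say that $A$ has the {\em Riesz basis
property} if bases of its root subspaces can be chosen which together
form a Riesz basis of the Hilbert space
$L_{2,|r|}\oplus\nC_{|\Delta|}$.

For boundary conditions not involving $\lambda$, Beals \cite{Be}
proved this property for weights with power behavior at $0$. His
method was extended by \'Curgus and Langer \cite{CL}, Fleige \cite{F}
and Volkmer \cite{V}. Some hypothesis at $0$ is unavoidable \cite{V},
and non-separated boundary conditions may call for another at the
boundary \cite{BC1}. Sharper conditions on the weight, again without
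$\lambda$ in the boundary conditions, have been obtained through
interpolation spaces \cite{Pa,CFK} and through Weyl functions
\cite{K,CDT}.

For \eqref{sl}, \eqref{bc}, the Riesz basis property was established
by Binding and \'Curgus \cite[Theorems 6.1--6.3]{BCI}. They assume a
``smooth connection'' at $0$ and, for certain boundary conditions, at
an endpoint whose choice may depend on the sign of $\Delta$. Their
proof is the only one we know, and its method is also that of the
sequel \cite{BCII}. It rests on a criterion from \cite{C} for
regularity of the critical point infinity, which asks for a positive
homeomorphism $W$ of the Krein space preserving the form domain of
$A$. The operator $W$ is assembled from transplantation operators and
their adjoints, by four constructions at $0$ and one at each endpoint.

We shall prove these theorems without the criterion and without
constructing $W$. Section~\ref{sop} reduces the problem to an upper
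bound for sums of eigenfunctions on {\em one} of the intervals
$[-1,0]$ and $[0,1]$. Either interval will do, whatever the sign of
$\Delta$. In Section~\ref{sflux} we damp such a sum in time, and the
integral to be bounded becomes the sum of the fluxes through the two
ends of the interval, up to a harmless error. Section~\ref{scond}
contains the main step: a smooth connection yields a square whose flux
is a {\em negative} multiple of the original one. Since the square is
nonnegative, the original flux is bounded above. One calculation
covers all the connections at $0$, $-1$ and $1$. The result is
Theorem~\ref{tmain}, which contains the three theorems of \cite{BCI}.

Some of the ingredients are old. Combining a function with rescaled
copies of itself and integrating in time goes back to Baouendi and
Grisvard \cite{BG} in the theory of forward-backward evolution
equations. The relation of such equations to basis problems is
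discussed in \cite{Be,Py,Pa2}. Our square is a relative of the
operators $X^*X$ of \cite{CL,BCI}, which descend from \cite{Be}. What
we add is the use of the sign of the flux, together with the reduction
to one half of the interval. The only facts about $A$ that we quote
are (i) and (ii) of Section~\ref{sop}. They hold for every weight,
whether or not there is a Riesz basis.

\section{The operator and its root vectors} \label{sop}

Put $\ell(f)=\bigl(-(pf')'+qf\bigr)/r$, and let $\cD_{\max}$ consist
of those $f$ for which $f$ and $pf'$ are absolutely continuous on
$[-1,1]$ and $\ell(f)\in L_{2,|r|}$. With
\[
 \M{Q}=\M{Q}^{-1}=i\begin{bmatrix}0&0&-1&0\\0&0&0&1\\
 1&0&0&0\\0&-1&0&0\end{bmatrix},
\]
our standing assumption is that of \cite{BCI}.

\begin{condition} \label{cbc}
The rows $\M{L},\M{M},\M{N}$ are linearly independent,
\[
 \M{LQL}^*=\M{MQM}^*=\M{NQN}^*=\M{LQM}^*=\M{LQN}^*=0,
\]
and $i\,\M{MQN}^*$ is real and nonzero. We set
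$\Delta=-i/(\M{MQN}^*)$.
\end{condition}

On $\cH=L_{2,|r|}\oplus\nC$ we use the indefinite inner product and
the Hilbert norm
\[
 \bigl[(f,z),(g,y)\bigr]=\int_{-1}^1 f\co{g}\,r+\Delta z\co{y},
 \qquad
 \|(f,z)\|^2=\int_{-1}^1|f|^2|r|+|\Delta||z|^2,
\]
so that $|[u,v]|\le\|u\|\|v\|$. The operator $A$ is given by
\begin{gather*}
 \cD(A)=\bigl\{(f,z): f\in\cD_{\max},\ \M{L}\V{b}(f)=0,\
 z=\M{N}\V{b}(f)\bigr\},\\
 A(f,z)=\bigl(\ell(f),\M{M}\V{b}(f)\bigr).
\end{gather*}

Split $\M{L}=[\M{L}_e\ \ \M{L}_n]$ and $\M{N}=[\M{N}_e\ \ \M{N}_n]$
into blocks of length two, so that $\M{L}_n$ and $\M{N}_n$ multiply
the derivatives. Subtracting a multiple of $\M{L}$ from $\M{N}$
affects neither $A$ nor $\Delta$. We take the rows to be reduced in
this way, so that
\begin{equation} \label{red}
 \text{$\M{L}_n$ and $\M{N}_n$ are linearly independent if both are
 nonzero.}
\end{equation}
(This is implicit in \cite{BCI}. If \eqref{red} failed, then $z$ would
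be a combination of $f(\pm1)$ throughout the form domain, contrary to
the description of that domain in \cite[Section 2]{BCI}.)

For a closed interval $I\subset[-1,1]$, let $\cF(I)$ be the Banach
space of absolutely continuous functions $g$ on $I$ with finite norm
\[
 \|g\|_I=\max_I|g|+\Bigl(\int_I p\,|g'|^2\Bigr)^{1/2}.
\]
The product rule gives $\|gh\|_I\le\|g\|_I\|h\|_I$, and
$\cD_{\max}\subset\cF([-1,1])$ because $1/p$ is integrable. For
$u=(f,z)$ we write $\|u\|_{\cF}=\|f\|_{[-1,1]}+|z|$. Let
$J(f,z)=(f\sgn r,\,z\sgn\Delta)$. We quote the following from
\cite[Theorems 3.3, 4.1 and 4.2]{BC}.
\begin{enumerate}[(i)]
\item
$JA$ is self-adjoint and bounded below in the Hilbert space $\cH$, and
the spectrum of $A$ is discrete.
\item
The domain $\cF(A)$ of the closure $\fa$ of the form
$[A\,\cdot\,,\cdot\,]$ is a closed subspace of
$\cF([-1,1])\oplus\nC$.
\end{enumerate}
By the closed graph theorem, $\|\cdot\|_{\cF}$ is equivalent to the
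form norm on $\cF(A)$. By the Arzel\`a-Ascoli theorem, $\cF(A)$ is
compactly embedded in $\cH$. For real $\mu$, replacing $q$ by
$q-\mu r$ and $\M{M}$ by $\M{M}-\mu\M{N}$ turns $A$ into $A-\mu$ and
preserves all our hypotheses. Hence we may assume that $A$ is
boundedly invertible.

The next proposition is the familiar expansion in the form domain,
cf.\ \cite{BC}. We include its proof in order to have the exact
statement that we need.

\begin{proposition} \label{pexp}
There are a finite dimensional sum $\cR$ of root subspaces of $A$ and
eigenvectors $u_1,u_2,\dots$ of $A$, with real nonzero eigenvalues
$\lambda_1,\lambda_2,\dots$, such that
\begin{enumerate}[{\rm (a)}]
\item
$[u_j,u_k]=\delta_{jk}\sgn\lambda_j$, and $[u_j,v]=0$ for $v\in\cR$;
\item
$\cR$ and the $u_j$ span a dense subspace of $\cH$, and every root
subspace not contained in $\cR$ is spanned by some of the $u_j$;
\item
$\|u\|_{\cF}^2\le C\,[Au,u]$ for some $C$ and all $u\in\lspan\{u_j\}$.
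\end{enumerate}
\end{proposition}

\begin{proof}
Since $JA$ is bounded below and has a compact inverse, $(\cF(A),\fa)$
is a Pontryagin space, say with $\nu$ negative squares. In this space
$A^{-1}$ is compact and injective, and it is self-adjoint since
$\fa(A^{-1}u,v)=[u,v]$. By Pontryagin's theorem \cite{AI}, every
bounded self-adjoint operator in such a space has a nonpositive
invariant subspace of dimension $\nu$. Choose one for $A^{-1}$, and
let $\cR$ be the sum of the root subspaces belonging to the
eigenvalues which occur there and to their conjugates. The Riesz
projection onto $\cR$ is $\fa$-self-adjoint, so $\cR$ is
nondegenerate, and it therefore carries all $\nu$ negative squares.
Its $\fa$-orthogonal complement is thus a Hilbert space under $\fa$,
invariant under $A^{-1}$. Take an orthogonal basis of eigenvectors
$u_j$ in this complement, with $\fa(u_j,u_j)=|\lambda_j|$. As $\cF(A)$
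is dense in $\cH$, all the assertions follow.
\end{proof}

By a {\em one-signed sum} we mean a finite sum $u=(f,z)=\sum c_ju_j$
in which all the $\lambda_j$ have the same sign $\sigma$. For such a
sum we put
\[
 E=\sum|c_j|^2=\sigma[u,u],\qquad
 m_{-1}=\int_{-1}^0|f|^2|r|,\qquad m_{1}=\int_0^1|f|^2|r|.
\]
From now on, constants $C$ and those implied by $O(\cdot)$ do not
depend on the sum, nor on the time variable $t$ introduced below.

\begin{proposition} \label{phalf}
Suppose that there is $s\in\{-1,1\}$ such that $m_s\le CE$ for all
one-signed sums. Then $A$ has the Riesz basis property.
\end{proposition}

\begin{proof}
Let $v_0=(0,|\Delta|^{-1/2})$. By Proposition~\ref{pexp}(b) there are
$n$ and a vector $v$ in $\cR_n=\cR+\lspan\{u_1,\dots,u_n\}$ with
$\|v_0-v\|\le1/2$. If a one-signed sum $u$ involves only indices
$j>n$, then $[u,v]=0$, and so
\[
 |\Delta||z|^2=|[u,v_0-v]|^2\le\tfrac14\|u\|^2 .
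\]
Consequently
\[
 \|u\|^2+s[u,u]=2m_s+(|\Delta|+s\Delta)|z|^2\le 2m_s+\tfrac12\|u\|^2,
\]
whence $\|u\|^2\le4m_s+2E\le C_1E$ for a constant $C_1$.

Now split an arbitrary finite sum $u=\sum_{j>n}c_ju_j$ as $u_++u_-$,
according to the signs of the $\lambda_j$. Then
\[
 \|u_+\pm u_-\|^2\le2C_1\sum|c_j|^2,\qquad
 \sum|c_j|^2=[u,u_+-u_-]\le\|u\|\,\|u_+-u_-\|,
\]
and therefore
\[
 (2C_1)^{-1}\sum|c_j|^2\le\|u\|^2\le2C_1\sum|c_j|^2.
\]
Thus $(u_j)_{j>n}$ is a Riesz basis of its closed span $\cH_n$. The
subspace $\cR_n+\cH_n$ is closed and dense, so it equals $\cH$. The
sum is direct, since a vector in $\cR_n\cap\cH_n$ is
$[\,\cdot\,,\cdot\,]$-orthogonal to both summands. Adjoining
$u_1,\dots,u_n$ and bases of the root subspaces in $\cR$ gives the
required Riesz basis.
\end{proof}

\section{Damped sums and associated fluxes} \label{sflux}

Given a one-signed sum, define
\[
 u(t)=\bigl(f(t,\cdot),z(t)\bigr)=\sum c_je^{-|\lambda_j|t}u_j
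 \in\cD(A),\qquad t\ge0.
\]
Dots will denote derivatives in $t$, and primes derivatives in $x$.
Then $\dot f=-\sigma\ell(f)$, and Proposition~\ref{pexp}(c) gives
\begin{equation} \label{energy}
 \int_0^\infty\|u(t)\|_{\cF}^2\,dt
 \le C\sum|c_j|^2\int_0^\infty|\lambda_j|e^{-2|\lambda_j|t}\,dt
 =\tfrac12\,CE.
\end{equation}

Let $I=[x_1,x_2]$ be a fixed subinterval of $[0,1]$ or of $[-1,0]$.
For $g\in\cF(I)$, integration by parts yields
\begin{equation} \label{green}
 \int_I\ell(f)\,\co{g}\,|r|
 =\mp\,(pf')\,\co{g}\,\Big|_{x_1}^{x_2}
  \pm\int_I\bigl(pf'\co{g'}+qf\co{g}\bigr),
\end{equation}
with the upper signs in $[0,1]$ and the lower signs in $[-1,0]$. The
last integral is $O(\|u(t)\|_{\cF}\|g\|_I)$. If $a\in\{-1,0,1\}$ is an
endpoint of $I$, then the boundary term at $a$ is
\[
 \kappa_a\,(pf')(t,a)\,\co{g(a)},\qquad\text{where}\quad
 \kappa_0=1,\quad\kappa_{-1}=\kappa_1=-1.
\]
Because $r$ changes sign at $0$, the term at $0$ is the same on
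whichever side of $0$ the interval lies. We define the {\em flux} at
$a$ to be
\[
 \Phi_a=2\sigma\kappa_a\re\int_0^\infty(pf')(t,a)\,\co{f(t,a)}\,dt .
\]

Let $s\in\{-1,1\}$ and let $I$ be the interval between $0$ and $s$.
Then
\[
 m_s=-\int_0^\infty\frac{d}{dt}\Bigl(\int_I|f|^2|r|\Bigr)dt
    =2\sigma\re\int_0^\infty\Bigl(\int_I\ell(f)\,\co{f}\,|r|\Bigr)dt .
\]
From \eqref{green} with $g=f$ and from \eqref{energy} we obtain
\begin{equation} \label{mass}
 m_s=\Phi_0+\Phi_s+O(E).
\end{equation}
It remains to bound $\Phi_0$, and one of $\Phi_{-1}$ and $\Phi_1$,
from above.

\section{Conditions at $0$, $-1$ and $1$, and associated estimate}
\label{scond}

A {\em half-neighborhood} of $a$ will mean a nondegenerate closed
subinterval of $[-1,1]$ having $a$ as an endpoint. For $a=0,-1,1$
respectively, the following is Condition 4.1, 5.1 or 5.2 of
\cite{BCI}, with the definition of smooth connection written out. We
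omit the local integrability of $p$ which is also required there,
since we shall not use it.

\begin{condition}[Condition at $a$] \label{ca}
There are $\epsilon,\tau>0$ and non-constant affine maps
$\alpha,\beta:[0,\epsilon]\to[-1,1]$, with $\alpha(0)=\beta(0)=a$ and
with slopes $\alpha',\beta'$, such that
\begin{enumerate}[(a)]
\item
$1/\tau<(p\circ\beta)/(p\circ\alpha)<\tau$ almost everywhere;
\item
$|r\circ\beta|/|r\circ\alpha|$ agrees almost everywhere with a
function $\rho$ for which
$\rho\circ\alpha^{-1}\in\cF\bigl(\alpha([0,\epsilon])\bigr)$;
\item
$|\alpha'|\ne|\beta'|\rho(0)$.
\end{enumerate}
\end{condition}

\begin{theorem} \label{tflux}
Let $a\in\{-1,0,1\}$. If Condition~{\rm\ref{ca}} holds at $a$, then
$\Phi_a\le CE$ for all one-signed sums.
\end{theorem}

\begin{proof}
Put $I=\alpha([0,\epsilon])$, $\theta=\beta\circ\alpha^{-1}$ and
$w=|\theta'|\,\rho\circ\alpha^{-1}\in\cF(I)$. After decreasing
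$\epsilon$, each of the half-neighborhoods $I$ and $\theta(I)$ of $a$
lies in $[-1,0]$ or in $[0,1]$. By (b) and (c),
\begin{equation} \label{wr}
 w\,|r|=|\theta'|\,|r\circ\theta|\quad\text{a.e.\ on } I,
 \qquad w(a)\ge0,\qquad w(a)\ne1 .
\end{equation}
By (a), composition with $\theta$ is an isomorphism of
$\cF(\theta(I))$ onto $\cF(I)$. Let $b$ be the other endpoint of $I$,
and let $\phi(x)=\int_x^b p^{-1}\big/\int_a^b p^{-1}$. Then
$\phi\in\cF(I)$, $\phi\ge0$, $\phi(a)=1$ and $\phi(b)=0$.

For a real constant $c$, to be chosen below, define
\[
 h(t,x)=f(t,x)-c\,w(x)f\bigl(t,\theta(x)\bigr),\qquad
 G(t)=\int_I\phi\,|h|^2|r|\ \ge0 ,
\]
and write $g=\phi h$. We have $\dot G=2\re\int_I\dot h\,\co{g}\,|r|$.
Inserting $\dot f=-\sigma\ell(f)$, and changing the variable in the
second term by means of \eqref{wr}, we find
\[
 -\dot G=2\sigma\re\biggl(\int_I\ell(f)\,\co{g}\,|r|
 -c\int_{\theta(I)}\ell(f)\,\co{g\circ\theta^{-1}}\,|r|\biggr).
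\]
Both $g$ and $g\circ\theta^{-1}$ take the value
$\bigl(1-c\,w(a)\bigr)f(t,a)$ at $a$ and vanish at the other end of
their intervals. Their norms, in $\cF(I)$ and $\cF(\theta(I))$
respectively, are $O(\|u(t)\|_{\cF})$. Applying \eqref{green} to each
integral therefore gives
\[
 -\dot G=(1-c)\bigl(1-c\,w(a)\bigr)\,
 2\sigma\kappa_a\re\Bigl((pf')(t,a)\,\co{f(t,a)}\Bigr)
 +O\bigl(\|u(t)\|_{\cF}^2\bigr).
\]
Since $G$ is a finite combination of decaying exponentials,
integration over $t>0$ and \eqref{energy} show that
\[
 0\le G(0)=(1-c)\bigl(1-c\,w(a)\bigr)\,\Phi_a+O(E).
\]
Choose $c=2/\bigl(1+w(a)\bigr)$. The coefficient of $\Phi_a$ is then
\[
 -\Bigl(\frac{1-w(a)}{1+w(a)}\Bigr)^2<0,
\]
and so $\Phi_a\le CE$.
\end{proof}

\begin{remark}
The proof explains part (c) of Condition~\ref{ca}: the polynomial
$(1-c)\bigl(1-c\,w(a)\bigr)$ in $c$ takes a negative value precisely
when $w(a)\ne1$. For even $p$ and odd $r$, the reflection
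$\theta(x)=-x$ has $w=1$ and gives no upper bound, in agreement with
the counterexamples of \cite{V}.
\end{remark}

\section{The Riesz basis property} \label{sriesz}

Recall that Condition~\ref{cbc} and the normalization \eqref{red} are
in force.

\begin{theorem} \label{tmain}
Suppose that Condition~{\rm\ref{ca}} holds at $0$, and that at least
one of the following is true.
\begin{enumerate}[{\rm (a)}]
\item
Condition~{\rm\ref{ca}} holds at $-1$ or at $1$.
\item
$\M{L}$ is a multiple of $[1\ \ 0\ \ 0\ \ 0]$ or of
$[0\ \ 1\ \ 0\ \ 0]$.
\item
$\M{L}_n\ne\M{0}$, and either $\M{N}_n\ne\M{0}$ or $\M{N}$ is a
multiple of one of the two rows in {\rm (b)}.
\end{enumerate}
Then bases of the root subspaces of $A$ can be chosen so that their
union is a Riesz basis of $L_{2,|r|}\oplus\nC_{|\Delta|}$.
\end{theorem}

\begin{proof}
Theorem~\ref{tflux} gives $\Phi_0\le CE$. By \eqref{mass} and
Proposition~\ref{phalf}, it is enough to find $s\in\{-1,1\}$ with
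$\Phi_s\le CE$ for all one-signed sums.

In case (a) we apply Theorem~\ref{tflux} again. In case (b) we have
$f(t,s)=0$ at one endpoint $s$, so $\Phi_s=0$.

In case (c) there is an endpoint $s$ at which $(pf')(s)$ is a fixed
linear combination of $f(-1)$, $f(1)$ and $z$ for all
$(f,z)\in\cD(A)$. Indeed, if $\M{N}_n\ne\M{0}$, then by \eqref{red}
the equations $\M{L}\V{b}(f)=0$ and $\M{N}\V{b}(f)=z$ can be solved
for both derivatives. Otherwise $\M{LQN}^*=0$ says that one entry of
$\M{L}_n$ is zero, and $\M{L}\V{b}(f)=0$ can be solved for the
derivative which it contains. Hence
$|(pf')(t,s)f(t,s)|\le C\|u(t)\|_{\cF}^2$, and $\Phi_s=O(E)$ by
\eqref{energy}.
\end{proof}

\begin{remark}
Theorem 6.1 of \cite{BCI} is contained in cases (b) and (c), and
Theorems 6.2 and 6.3 are contained in case (a). When
$\M{N}_n=\M{0}$, Theorem 6.1 also prescribes the sign of $\Delta$,
while Theorem 6.3 requires the condition at $-1$ if $\Delta>0$ and at
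$1$ if $\Delta<0$. Neither restriction is needed here, because the
first step in the proof of Proposition~\ref{phalf} makes the scalar
component small once finitely many eigenvectors are set aside.
\end{remark}

The gain is already visible for separated boundary conditions.

\begin{example}
For real $\gamma\ne0$, consider \eqref{sl} with
\[
 f(-1)=0,\qquad (pf')(1)=\lambda\gamma f(1).
\]
Here $\M{L}=[1\ \ 0\ \ 0\ \ 0]$, $\M{M}=[0\ \ 0\ \ 0\ \ 1]$,
$\M{N}=[0\ \ \gamma\ \ 0\ \ 0]$ and $\Delta=1/\gamma$. For
$\gamma<0$ the results of \cite{BCI} require Condition~\ref{ca} at
both $0$ and $1$. By Theorem~\ref{tmain}(b), the condition at $0$
suffices for either sign of $\gamma$.
\end{example}

\end{document}
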